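\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Parametrizing positive equilibria of reaction systems\\ of arbitrary deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Johnston, M\"uller, and Pantea parametrized the positive equilibria of weakly reversible generalized mass-action systems whose effective and kinetic deficiencies are zero. We replace these hypotheses by an exact criterion. We show that (i) an {\em arbitrary} network has a positive parametrization which survives small changes of the kinetic orders if and only if it satisfies a finite condition, called {\em regularity}. Its equilibrium sets are then nonempty contractible manifolds. For weakly reversible networks, we weaken kinetic deficiency zero to a linear condition, called {\em order-compatibility}. We show that (ii) for effective deficiency zero, this is the weakest condition on complexes and linkage classes that forces regularity, and it yields a bijective parametrization, and (iii) for all deficiencies, it guarantees positive equilibria for all rate constants. The last result extends Boros's theorem to generalized kinetics. We also construct a regular network that has no bijective parametrization.
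\end{abstract}

\section{Introduction}

The positive equilibria of a reaction network with mass-action or power-law kinetics solve a system of generalized polynomial equations whose coefficients, the rate constants, are rarely known. A parametrization of the equilibrium set that is valid for all rate constants is therefore a common starting point for the study of multistationarity and robustness.

Building on generalized mass-action systems \cite{MR2012,MR2014} and network translation \cite{J2014}, Johnston, M\"uller, and Pantea \cite{JMP} obtained such a parametrization for weakly reversible networks with effective deficiency $\delta'=0$ and kinetic deficiency $\tilde\delta=0$. For $\tilde\delta>0$, they had to assume that $\tilde\delta$ further equations can be solved, and they asked which conditions guarantee solvability. Later work combines their theorem with network decomposition \cite{HLJK,VRH}. The constructions in \cite{MR2023,BF} apply to all networks, but in general they also leave equations to be solved.

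The closest results on solvability are the following. Deshpande and M\"uller \cite{DM1} characterized the existence of a {\em unique} nondegenerate solution, up to a monomial symmetry, for all parameters. They list existence alone as an unaddressed problem, and settle it for essentially univariate systems in \cite{DM2}. Like the results of \cite{AABG,BDG,Bihan}, theirs concern systems with as many equations as essential variables. Boros \cite{Boros} proved that a weakly reversible network with {\em classical} mass-action kinetics has an equilibrium in every positive compatibility class; see also the preprint \cite{OAI} on permanence of such systems. For deficiency zero, this conclusion is known to survive small changes of the kinetic orders \cite{MHR}.

In this paper, we treat equilibrium sets of any dimension and networks of any deficiency. Theorem~\ref{thm:regular} characterizes the networks whose parametrizability is robust to changes of the kinetic orders. It also characterizes locally Lipschitz dependence of the equilibrium set on the rate constants, which contains the problem of \cite{DM1} as a special case. Theorem~\ref{thm:order} replaces $\tilde\delta=0$ in \cite{JMP} by {\em order-compatibility}: every ordering of the stoichiometric complexes by a linear functional can be reproduced on the kinetic complexes. This condition allows any kinetic deficiency, and it is optimal among conditions which, like the deficiencies, depend only on complexes and linkage classes. Theorem~\ref{thm:exist} proves existence of equilibria under the same condition without assuming $\delta'=0$. It contains both the existence statement of \cite{JMP} and Boros's theorem.

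For example, consider three species that are converted cyclically, with and without self-catalysis:
\begin{equation}\label{intro}
X_i \xrightarrow{\;k_i\;} X_{i+1}, \qquad 2X_i \xrightarrow{\;k_i'\;} X_i+X_{i+1} \qquad (i \bmod 3).
\end{equation}
Translation gives the cycle $X_1\to X_2\to X_3\to X_1$, where the stoichiometric complex $X_i$ carries the two kinetic complexes $X_i$ and $2X_i$. Here $\delta'=0$ and $\tilde\delta=2$. The equilibria satisfy
\[
k_1x_1+k_1'x_1^2=k_2x_2+k_2'x_2^2=k_3x_3+k_3'x_3^2 .
\]
If the numbers $k_i^2/k_i'$ are distinct, these equations define a smooth intersection of two quadrics in projective space. This curve has genus one, so it has no rational parametrization. On the other hand, the functional $u=(1,3,9)$ takes the values $\{1,2\}$, $\{3,6\}$, $\{9,18\}$ on the three pairs of kinetic complexes, and its permutations realize all other orderings. Hence the network is order-compatible and has a bijective analytic parametrization. The same check covers every network obtained by adding reactions $X_i\to X_j$ or $2X_i\to X_i+X_j$.

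\medskip

Section~\ref{sec:framework} recalls the setting and defines regularity and order-compatibility. Section~\ref{sec:results} contains the three theorems and an example that limits them (Theorem~\ref{thm:exotic}). Section~\ref{sec:applications} treats signaling networks, and Section~\ref{sec:outlook} states what remains open.

\medskip

We use the following notation:
\begin{itemize}
\item $\ln v$, $e^v$, and the product $v\circ w$ are taken componentwise.
\item $x^b=\prod_i x_i^{b_i}$, and $x^B$ is the vector of monomials given by the columns of the matrix $B$.
\item $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the corresponding operator norm.
\end{itemize}

\section{Mathematical framework}\label{sec:framework}

\subsection{Generalized mass-action systems}\label{sec:gmas}

A {\em generalized chemical reaction network} (GCRN) $(G,y,\tilde y)$ consists of a directed graph $G=(V,E)$, a stoichiometric complex $y(i)\in\RR^n$ for every vertex, and a kinetic complex $\tilde y(i)\in\RR^n$ for every source vertex \cite{MR2014}. Classical mass-action kinetics is the case $\tilde y=y$. The $\ell$ components of $G$ are its {\em linkage classes}. The network is {\em weakly reversible} if they are strongly connected.

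For an edge $e=(i\to j)$, put $d_e=y(j)-y(i)$ and $b_e=\tilde y(i)$. Let $N,B\in\RR^{n\times E}$ be the matrices with these columns. Rate constants $k\in\RR^E_{>0}$ define the ODE and its set of positive equilibria,
\[
\dot x=f_k(x)=N(k\circ x^B), \qquad X_k=\{x\in\RR^n_{>0}\mid f_k(x)=0\}.
\]
We write $S=\im N$ and assume $s=\dim S\ge1$. The sets $(x^0+S)\cap\RR^n_{>0}$ with $x^0\in\RR^n_{>0}$ are the {\em positive compatibility classes}. The {\em flux cone} is $C=\ker N\cap\RR^E_{>0}$. Thus $x\in X_k$ if and only if $k\circ x^B\in C$. Every $v\in C$ arises in this way, from $k=v$ and $x=(1,\dots,1)$.

Edges with $d_e=0$ are {\em phantom edges}, and the others are {\em effective}. Rate constants of phantom edges do not affect $f_k$. We may replace $B$ by any matrix $B'$ of {\em kinetic orders} without leaving the framework. To do so, subdivide each edge $e=(i\to j)$ by a vertex with stoichiometric complex $y(i)$ and kinetic complex $b'_e$.

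\subsection{Condensed networks and deficiencies}

Let $G$ be weakly reversible with $m$ vertices. The {\em class} $[i]$ consists of the vertices $j$ in the linkage class of $i$ with $y(j)=y(i)$. Contracting the classes gives the {\em condensed graph}, whose vertex set $V'$ has $m'$ elements. Let $\tilde S$ be spanned by the differences $\tilde y(i)-\tilde y(j)$ within linkage classes, and let $\tilde S^0$ be spanned by those within classes. We define
\[
\delta'=m'-\ell-s,\qquad \tilde\delta=m-\ell-\dim\tilde S,\qquad \tilde\delta'=m'-\ell-(\dim\tilde S-\dim\tilde S^0).
\]
The first two numbers are the {\em effective} and {\em kinetic} deficiencies. We call the third the {\em condensed kinetic deficiency}. Since $\dim\tilde S^0\le m-m'$, we have $\tilde\delta'\le\tilde\delta$.

Let $\mathcal Q$ be $\RR^{V'}$ modulo the functions that are constant on linkage classes. Then $\delta'$ and $\tilde\delta'$ are the codimensions of the images of the linear maps
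\begin{equation}\label{maps}
\RR^n\to\mathcal Q,\quad \lambda\mapsto(\lambda\cdot y(i))_{[i]}
\qquad\text{and}\qquad
(\tilde S^0)^\perp\to\mathcal Q,\quad u\mapsto(u\cdot\tilde y(i))_{[i]},
\end{equation}
whose kernels are $S^\perp$ and $\tilde S^\perp$. In particular, if $\delta'=0$, then $Nv=0$ holds if and only if inflow equals outflow at every class.

For a weakly reversible graph with positive edge labels, the {\em tree constant} $K_i$ is the sum of the products of labels over the spanning trees of the linkage class directed towards $i$. By the matrix-tree theorem, a positive vector is in the kernel of the graph Laplacian if and only if it is proportional to $K$ on every linkage class.

\subsection{Positive parametrizations}

\begin{dfn}
A {\em positive parametrization} of a GCRN is a $C^1$ map $\Phi\colon\RR^E_{>0}\times\RR^q_{>0}\to\RR^n_{>0}$ such that
\[
X_k=\{\Phi(k,\tau)\mid\tau\in\RR^q_{>0}\}\quad\text{for all }k\in\RR^E_{>0}.
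\]
It is {\em bijective} if $q=n-s$ and every $\Phi(k,\cdot)$ is a diffeomorphism onto $X_k$. It is {\em subtraction-free} if it is built from $k$, $\tau$, and positive constants by sums, products, and real powers.
\end{dfn}

The networks in \cite{JMP} are put in {\em $V^*$-directed} form. This means that, among the vertices with a given stoichiometric complex, one receives all incoming effective edges, and the phantom edges are exactly those from this vertex to the others. For such networks, our $\delta'$ agrees with theirs, and their result reads as follows.

\begin{thm}[{\cite[Section 3]{JMP}}]\label{thm:jmp}
Let a GCRN be weakly reversible and $V^*$-directed with $\delta'=0$. Then $x\in X_k$ if and only if, for some positive labels $\sigma$ on the phantom edges, $(x^{\tilde y(i)})_{i\in V}$ is proportional to the tree constants of $G$ on every linkage class. If also $\tilde\delta=0$, then the network has a subtraction-free parametrization.
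\end{thm}

\subsection{Layered fluxes and regular networks}

We now describe the limits of fluxes whose entries have different orders of magnitude. Such hierarchies are familiar from Anderson's tiers \cite{Anderson} and the positive Bergman complex \cite{AKW}, and our condition is modeled on Kouchnirenko's nondegeneracy \cite{Kou}.

A {\em layering} $\cE=(E_1,\dots,E_r)$ is an ordered partition of $E$. It is {\em induced} if there are $u\in\RR^n$ and $a_1>\dots>a_r$ with $b_e\cdot u=a_j$ for $e\in E_j$. Put
\[
S_0=\{0\},\qquad S_j=\Span\{d_e\mid e\in E_1\cup\dots\cup E_j\}.
\]
Every $\lambda\in S$ decomposes uniquely as $\lambda_1+\dots+\lambda_r$ with $\lambda_j\in S_j\cap S_{j-1}^\perp$.

\begin{dfn}
A {\em layered flux} $(\cE,v)$ is a layering together with $v\in\RR^E_{>0}$ such that
\begin{equation}\label{layered}
\sum_{e\in E_j}v_e\,d_e\in S_{j-1}\quad\text{for }j=1,\dots,r.
\end{equation}
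It is {\em singular} if there is a nonzero $\lambda\in S$ with
\begin{equation}\label{singular}
\sum_{j=1}^r\sum_{e\in E_j}v_e\,(\lambda_j\cdot d_e)\,b_e=0.
\end{equation}
A GCRN with $C\ne\emptyset$ is {\em regular} if it has no singular layered flux. It is {\em weakly regular} if it has no singular layered flux with an induced layering.
\end{dfn}

Thus regularity asks that finitely many systems of linear and bilinear equations have no solution with $v>0$ and $\lambda\neq0$. For rational data, this is decidable.

For a layered flux, define $w(\lambda)\in\RR^E$ by $w(\lambda)_e=v_e\,\lambda_j\cdot d_e$ for $e\in E_j$. The map $w$ is injective on $S$, since $w(\lambda)=0$ forces $\lambda_j\perp S_j$ for all $j$. We put
\[
\gamma(\cE,v)=\min\{\,|Bw(\lambda)| \;\big|\; \lambda\in S,\ |w(\lambda)|=1\,\},
\]
which vanishes exactly for singular layered fluxes. For $r=1$, a layered flux is just a vector $v\in C$, and we write $\gamma(v)$ or $\gamma_B(v)$. In this case $Bw(\lambda)=J^T\lambda$, where $J=N\diag(v)B^T$ is the Jacobian matrix of $f_k$ with respect to $\ln x$. Hence $v=k\circ x^B$ is singular if and only if $J$ has rank less than $s$. We then call the equilibrium $x$ singular, too.

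\subsection{Order-compatible networks}

Let $G$ be weakly reversible. For $\lambda\in\RR^n$, let $\Pi(\lambda)$ be the set of pairs $(i,j)$ of vertices in a common linkage class with $\lambda\cdot y(i)>\lambda\cdot y(j)$.

\begin{dfn}
A weakly reversible GCRN is {\em order-compatible} if for every $\lambda\in\RR^n$ there is $u_\lambda\in\RR^n$ with
\begin{equation}\label{order}
u_\lambda\cdot(\tilde y(i)-\tilde y(j))\ge1\quad\text{for all }(i,j)\in\Pi(\lambda).
\end{equation}
\end{dfn}

There are finitely many sets $\Pi(\lambda)$, so this is a finite list of linear feasibility problems. We choose the $u_\lambda$ from a finite set and put $R=\max_\lambda|u_\lambda|$. Weakly reversible networks with $\tilde y=y$ are order-compatible. By \eqref{maps}, so are those with $\tilde\delta'=0$, and in particular those with $\tilde\delta=0$.

We will use order-compatibility through cuts. Fix $\lambda$ and put $p_i=\lambda\cdot y(i)$. A {\em cut} of a linkage class $\cL$ is a number $\theta\notin\{p_i\}$ between the minimum and the maximum of $p$ on $\cL$. An edge $i\to j$ of $\cL$ goes {\em up} if $p_i<\theta<p_j$ and {\em down} if $p_j<\theta<p_i$. For every $c\in\RR^E$,
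\begin{equation}\label{cut}
\sum_{e\in E}c_e\,\lambda\cdot d_e=\sum_{\cL}\int\Big(\sum_{e\text{ up}}c_e-\sum_{e\text{ down}}c_e\Big)\,d\theta .
\end{equation}
If $i$ is the source of a down edge and $j$ is the source of an up edge of the same cut, then $(i,j)\in\Pi(\lambda)$.

\section{Main results}\label{sec:results}

\subsection{Regular networks}

In this subsection, the GCRN is arbitrary. For $D\subseteq\RR^E_{>0}$, let $C_D=\{k\circ x^B\mid k\in D,\ x\in X_k\}$. The first lemma turns the finite criterion into a uniform estimate.

\begin{lem}\label{lem:limit}
Let $C\neq\emptyset$. The network is regular if and only if $\inf_C\gamma>0$. It is weakly regular if and only if $\inf_{C_D}\gamma>0$ for every compact $D$.
\end{lem}

\begin{proof}
We say that a sequence $v^\nu\in C$ {\em tends to} $(\cE,v)$ if there are scales $\alpha^\nu_j>0$ with $\alpha^\nu_{j+1}/\alpha^\nu_j\to0$ and $v^\nu_e/\alpha^\nu_j\to v_e>0$ for $e\in E_j$. Every sequence in $C$ has such a subsequence: arrange that all ratios $v^\nu_e/v^\nu_{e'}$ converge in $[0,\infty]$.

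Suppose that $v^\nu$ tends to $(\cE,v)$. Multiplying $Nv^\nu=0$ by $\lambda_j/\alpha_j^\nu$ and passing to the limit gives $\lambda_j\cdot\sum_{e\in E_j}v_ed_e=0$ for all $\lambda_j\in S_j\cap S_{j-1}^\perp$. This is \eqref{layered}. Next, for $\lambda\in S$, put $\lambda^\nu=\sum_i\lambda_i/\alpha^\nu_i$. For $e\in E_j$,
\[
v^\nu_e\,\lambda^\nu\cdot d_e=\sum_{i\le j}\frac{v^\nu_e}{\alpha^\nu_i}\,\lambda_i\cdot d_e\;\longrightarrow\;v_e\,\lambda_j\cdot d_e .
\]
So the maps $w$ of the fluxes $v^\nu$, composed with the automorphisms $\lambda\mapsto\lambda^\nu$ of $S$, converge to the injective map $w$ of $(\cE,v)$. Hence $\gamma(v^\nu)\to\gamma(\cE,v)$.

Conversely, let $(\cE,v)$ be a layered flux. By \eqref{layered}, there are vectors $z^j\in\ker N$ that agree with $v$ on $E_j$ and vanish on later layers. For any $a_1>\dots>a_r$, the vectors
\begin{equation}\label{approx}
v^\nu=\sum_je^{\nu a_j}z^j
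\end{equation}
are positive for large $\nu$ and tend to $(\cE,v)$. This proves the first equivalence.

If $\cE$ is induced by $u$ and $a_1>\dots>a_r$, use these $a_j$ in \eqref{approx}. Then $v^\nu=k^\nu\circ(e^{\nu u})^B$ with $k^\nu\to v$, so the sequence eventually lies in $C_D$ for a compact $D$.

Finally, let $v^\nu\in C_D$ tend to $(\cE,v)$, where $D$ is compact. Let $\Lambda\subseteq\RR^E$ be the subspace of vectors that are constant on layers. The vector in $\Lambda$ with values $\ln\alpha^\nu_j$ has bounded distance from $\ln v^\nu$, hence from $\im B^T$, and hence from $\Lambda\cap\im B^T$. Since $\ln\alpha_j^\nu-\ln\alpha^\nu_{j+1}\to\infty$, this intersection contains a vector with strictly decreasing values. That is, $\cE$ is induced.
\end{proof}

The second lemma moves equilibria along a differential equation. This is the lifting argument behind the theorems of Hadamard and Ehresmann, cf.~\cite{Rabier}.

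\begin{lem}\label{lem:transport}
Let $\ln k_t$ and $B_t$ be affine functions of $t\in[0,1]$, and put $X(t)=\{x\in\RR^n_{>0}\mid k_t\circ x^{B_t}\in C\}$. Suppose that $\gamma_{B_t}(k_t\circ x^{B_t})\ge\gamma_0>0$ for all $t$ and all $x\in X(t)$. Then the sets $X(t)$ are analytic manifolds of dimension $n-s$ (or empty), and there is a diffeomorphism $T\colon X(0)\to X(1)$ that is jointly analytic in the point and in $k_0,k_1$. If $B_t$ is constant, then
\begin{equation}\label{move}
|\ln T(x)-\ln x|\le|\ln k_1-\ln k_0|/\gamma_0 .
\end{equation}
\end{lem}

\begin{proof}
Put $\xi=\ln x$, $v=k_t\circ x^{B_t}$, $J=N\diag(v)B_t^T$, and $a=\ln k_1-\ln k_0+(B_1-B_0)^T\xi$. The open set of pairs $(t,\xi)$ where $J$ has rank $s$ contains the closed set $\{Nv=0\}$. This gives the first claim. On the open set, consider the analytic differential equation
\begin{equation}\label{ode}
\dot\xi=-J^+N(v\circ a),
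\end{equation}
where $J^+$ is the Moore--Penrose inverse. Since $\im J=S$, we have $\frac{d}{dt}Nv=J\dot\xi+N(v\circ a)=0$. So solutions starting in $\{Nv=0\}$ stay there. Along them, $\dot\xi\in\im J^T$, that is, $\dot\xi=J^T\lambda=B_tw$ for some $\lambda\in S$ and $w=v\circ N^T\lambda$. Hence
\[
|\dot\xi|^2=\lambda\cdot J\dot\xi=-w\cdot a\le|\dot\xi|\,|a|/\gamma_0 .
\]
Thus $|\dot\xi|\le|a|/\gamma_0$, which grows at most linearly in $|\xi|$. By Gronwall's inequality, these solutions stay in compact subsets of $\{Nv=0\}$ and exist on all of $[0,1]$, forwards and backwards. Let $T$ be the time-one map.
\end{proof}

The third lemma is a converse to \eqref{move}.

\begin{lem}\label{lem:necessary}
Let $x\in X_k$ and $L>0$. Suppose that, for every unit vector $a\in\RR^E$, there are $x_t\in X_{k\circ e^{ta}}$ with $\limsup_{t\downarrow0}|\ln x_t-\ln x|/t\le L$. Then $\gamma(k\circ x^B)\ge1/L$. In particular, a network with a singular equilibrium has no positive parametrization.
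\end{lem}

\begin{proof}
Put $v=k\circ x^B$, and let $a=v\circ N^T\lambda$ be a unit vector. Let $z$ be a limit point of $(\ln x_t-\ln x)/t$. Then $|z|\le L$ and $N(v\circ(B^Tz+a))=0$. Multiplying by $\lambda$ gives $z\cdot Ba=-1$, so $|Ba|\ge1/L$. If $x=\Phi(k,\tau)$, the hypothesis holds for some $L$ with $x_t=\Phi(k\circ e^{ta},\tau)$.
\end{proof}

We can now state the first main result.

\begin{thm}\label{thm:regular}
For any GCRN, the following statements are equivalent.
\begin{enumerate}
\item The network is regular.
\item For all $B'$ in a neighborhood of $B$, the network with kinetic orders $B'$ has a positive parametrization.
\item All sets $X_k$ are nonempty, and there is $L>0$ such that
\begin{equation}\label{lip}
\dist(\ln x,\ln X_{k'})\le L\,|\ln k-\ln k'|\quad\text{for all }k,k'\text{ and all }x\in X_k .
\end{equation}
\end{enumerate}
Further, the network is weakly regular if and only if all $X_k$ are nonempty and, for every compact $D\subset\RR^E_{>0}$, inequality \eqref{lip} holds for $k,k'\in D$ with some $L=L(D)$. Every weakly regular network has an analytic positive parametrization, and its sets $X_k$ are mutually diffeomorphic, contractible, analytic manifolds of dimension $n-s$.
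\end{thm}

Two remarks relate Theorem~\ref{thm:regular} to earlier work.
\begin{itemize}
\item Sums, products, and real powers of positive functions with bounded logarithmic derivatives again have bounded logarithmic derivatives. So a subtraction-free parametrization implies \eqref{lip}. Hence {\em every} network with such a parametrization is regular, by whatever method it was found. This includes the networks with $\tilde\delta=0$ in Theorem~\ref{thm:jmp}.
\item Let $M$ be the span of the differences $b_e-b_{e'}$. Then $\ln X_k$ is a union of cosets of $M^\perp$. The problem in \cite{DM1} is the case $\dim M=s$. There, by the theorem and the implicit function theorem, weak regularity means that $\ln X_k$ is a single nonsingular coset for all $k$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let the network be weakly regular. By Lemma~\ref{lem:limit}, Lemma~\ref{lem:transport} applies to the segment from $\ln k'$ to $\ln k$ with $B_t=B$. We obtain diffeomorphisms $T_{k',k}\colon X_{k'}\to X_k$, and $T_{k,k}$ is the identity. Since $C\ne\emptyset$, some $X_{k'}$ is nonempty, and hence all are. Inequality \eqref{move} gives \eqref{lip} on compact sets, and it gives \eqref{lip} globally if the network is regular. Conversely, by Lemmas~\ref{lem:necessary} and~\ref{lem:limit}, statement~3 implies regularity. Its local version, applied to a compact neighborhood of $D$, implies weak regularity.

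To construct the parametrization, let the columns of $F\in\RR^{E\times q}$ generate the closure of $C$, so that $C=F\,\RR^q_{>0}$. For $\sigma\in\RR^q_{>0}$ and $\tau\in\RR^n_{>0}$, the point $\tau$ is an equilibrium for the rate constants $k'=(F\sigma)\circ\tau^{-B}$. Put
\begin{equation}\label{param}
\Phi(k,\sigma,\tau)=T_{k',k}(\tau)\in X_k .
\end{equation}
This map is analytic. It attains every $x\in X_k$, namely for $\tau=x$ and $F\sigma=k\circ x^B$.

The set $\mathcal X=\{(k',x)\mid x\in X_{k'}\}$ is homeomorphic to the convex set $C\times\RR^n_{>0}$ via $(k',x)\mapsto(k'\circ x^B,x)$. The map $(k',x)\mapsto(k,T_{k',k}(x))$ retracts $\mathcal X$ onto $\{k\}\times X_k$. Hence $X_k$ is contractible.

It remains to compare statements 1 and 2. Since $\gamma_{B'}\ge\gamma_B-\|B'-B\|$, regularity is an open condition on $B$, and statement~1 implies statement~2. Now suppose that the network is not regular. If $C=\emptyset$, there are no equilibria. Otherwise, there are $v\in C$ and unit vectors $w=v\circ N^T\lambda$ with $|Bw|$ arbitrarily small. The matrix $B'=B-(Bw)w^T$ satisfies $\|B'-B\|=|Bw|$ and $B'w=0$. So $v$ is singular for $B'$, and statement~2 fails by Lemma~\ref{lem:necessary}.
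\end{proof}

\begin{cor}\label{cor:perturb}
If a regular network has a bijective analytic parametrization, then so does the network with kinetic orders $B'$ whenever $\|B'-B\|<\inf_C\gamma_B$.
\end{cor}

\begin{proof}
Compose with the map $T$ of Lemma~\ref{lem:transport} for $k_t=k$ and $B_t=(1-t)B+tB'$.
\end{proof}

\subsection{Effective deficiency zero}

The {\em completion} of a weakly reversible GCRN has all edges $i\to j$ between distinct vertices of a common linkage class. It has the same complexes, linkage classes, and deficiencies as the given network, and it is order-compatible if and only if the given network is.

Suppose that $\delta'=\tilde\delta'=0$. A right inverse of the second map in \eqref{maps} then gives a linear map $H\colon\RR^{V'}\to(\tilde S^0)^\perp$ of rank $s$. Its kernel consists of the functions that are constant on linkage classes, and $\tilde y(i)\cdot Hp-p_{[i]}$ is constant on linkage classes for every $p$. For $v\in\RR^E_{>0}$, let $K'(v)$ be the tree constants of the condensed graph, where each edge is labeled by the sum of the corresponding $v_e$.

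\begin{thm}\label{thm:order}
Let a GCRN be weakly reversible with $\delta'=0$ and arbitrary kinetic deficiency.
\begin{enumerate}
\item If $\tilde\delta'=0$, then the network has the bijective subtraction-free parametrization
\begin{equation}\label{closed}
X_k=\big\{\,\tau\circ e^{H\ln K'(k\circ\tau^B)}\;\big|\;\ln\tau\in(\im H)^\perp\big\}.
\end{equation}
\item If the network is order-compatible, then it is regular, \eqref{lip} holds with $L=2R$, and it has a bijective analytic parametrization. In particular, every $X_k$ is diffeomorphic to $\RR^{n-s}$.
\item If the network is not order-compatible, then its completion is not regular, and hence has no subtraction-free parametrization. Moreover, some reversible subnetwork of the completion has no positive parametrization at all.
\end{enumerate}
\end{thm}

Statement~1 treats concentration-dependent factors as edge labels, an idea known from \cite{TG}. Statements~2 and~3 show that order-compatibility is necessary and sufficient for all weakly reversible graphs on the given complexes and linkage classes to be regular.

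\begin{proof}[Proof of statement 1]
Fix $\tau\in\RR^n_{>0}$ and consider $x=\tau\circ e^{Hp}$. Up to one factor per linkage class, the flux on $e=(i\to j)$ is $k_e\tau^{b_e}e^{p_{[i]}}$. Since $\delta'=0$, we have $x\in X_k$ if and only if these fluxes balance at every class. This means that $p-\ln K'(k\circ\tau^B)$ is constant on linkage classes, that is, $Hp=H\ln K'(k\circ\tau^B)$. So every coset of $\im H$ contains exactly one point of $\ln X_k$, which is given by \eqref{closed}. The inverse map is the orthogonal projection of $\ln x$ to $(\im H)^\perp$. A basis of this subspace expresses $\tau$ by monomials in $n-s$ positive parameters.
\end{proof}

\begin{proof}[Proof of statement 2]
We shrink the kinetic complexes of each class to one point. Choose a vertex $\rho(c)$ in each class $c$ and put
\[
\tilde y_t(i)=(1-t)\,\tilde y(\rho([i]))+t\,\tilde y(i),\qquad 0\le t\le1,
\]
with matrix of kinetic orders $B_t$. If $(i,j)\in\Pi(\lambda)$, then also $(\rho([i]),\rho([j]))\in\Pi(\lambda)$. So \eqref{order} holds for every $\tilde y_t$, with the same vectors $u_\lambda$.

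Let $v\in C$, $\lambda\in S$, and $w=v\circ N^T\lambda$. The vertices above a cut $\theta$ of $\cL$ form a union of classes. Since $\delta'=0$, the up edges and the down edges therefore carry the same total flux $\phi_\cL(\theta)$. By \eqref{order}, $u_\lambda\cdot\tilde y_t$ is larger by at least one on the source of any down edge than on the source of any up edge. We apply \eqref{cut} with $c_e=v_e\,u_\lambda\cdot\tilde y_t(i)$ for $e=(i\to j)$ and obtain
\[
u_\lambda\cdot B_tw\le-\sum_\cL\int\phi_\cL(\theta)\,d\theta=-\frac12\sum_e|w_e|\le-\frac12|w| .
\]
Hence $\gamma_{B_t}\ge1/(2R)$ on $C$ for all $t$. For $t=1$, this gives regularity and, by \eqref{move}, the value of $L$.

Next, we show that $\tilde y_0$ has $\tilde\delta'=0$. Here $\tilde S^0=\{0\}$. If the second map in \eqref{maps} were not onto, there would be a nonzero $z\in\RR^{V'}$ that sums to zero on every linkage class and satisfies $\sum_cz_c\,\tilde y(\rho(c))=0$. Since $\delta'=0$, there is $\lambda$ such that $\lambda\cdot y(i)-z_{[i]}$ is constant on linkage classes. Within a linkage class, $u_\lambda\cdot\tilde y(\rho(c))$ is then larger on every class with $z_c>0$ than on every class with $z_c<0$. This gives $\sum_cz_c\,u_\lambda\cdot\tilde y(\rho(c))>0$, a contradiction.

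By statement~1, the network with kinetic orders $B_0$ has a bijective analytic parametrization. We compose it with the map $T$ of Lemma~\ref{lem:transport} for $k_t=k$ and $B_t$.
\end{proof}

\begin{proof}[Proof of statement 3]
Suppose that \eqref{order} is infeasible for $\lambda$, and put $p_i=\lambda\cdot y(i)$. By Gordan's alternative, there are $a_{ij}\ge0$ for $(i,j)\in\Pi(\lambda)$, not all zero, with $\sum a_{ij}(\tilde y(i)-\tilde y(j))=0$. Take the subnetwork of the edges $i\rightleftarrows j$ with $a_{ij}>0$, and give it the flux
\[
v_{i\to j}=v_{j\to i}=\frac{a_{ij}}{p_i-p_j}.
\]
Then $w=v\circ N^T\lambda$ has entries $w_{i\to j}=-a_{ij}$ and $w_{j\to i}=a_{ij}$. So $w\ne0$ and $Bw=0$. Projecting $\lambda$ to the stoichiometric subspace does not change $w$. Hence $v$ is singular, and Lemma~\ref{lem:necessary} applies.

Now extend $v$ by zero to the completion, and add $\varepsilon>0$ on every edge. This gives positive fluxes with $\gamma\to0$ as $\varepsilon\to0$. By Lemma~\ref{lem:limit}, the completion is not regular.
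\end{proof}

\subsection{Existence of equilibria}

For $\delta'>0$, an order-compatible network may have singular equilibria (Example~\ref{exa:negative}). However, its equilibrium sets are never empty.

\begin{thm}\label{thm:exist}
Let a GCRN be weakly reversible, with arbitrary deficiencies.
\begin{enumerate}
\item If it is order-compatible, then $X_k\ne\emptyset$ for all $k$.
\item There is $\varepsilon>0$, depending only on $G$ and $y$, with the following property. If $|\tilde y(i)-y(i)|\le\varepsilon$ for all $i$, then $X_k$ meets every positive compatibility class, for all $k$.
\end{enumerate}
\end{thm}

For $\tilde y=y$, statement~2 is Boros's theorem \cite{Boros}, which we do not use. After subdividing the edges as in Section~\ref{sec:gmas}, it allows the kinetic orders of all reactions to be perturbed independently. The first step of the proof is a version of the estimate behind Craciun's toric differential inclusions \cite{Craciun}. The second uses Kakutani's theorem \cite{Kakutani}: a set-valued self-map of a closed ball with closed graph and nonempty convex values has a fixed point.

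\begin{proof}[Proof of statement 1]
Fix $k$, and choose $A>0$ with $e^A\min_ek_e>\sum_ek_e$. We claim that $x\in X_k$ whenever
\begin{equation}\label{margin}
(\tilde y(i)-\tilde y(j))\cdot\ln x\ge A\quad\text{for all }(i,j)\in\Pi(f_k(x)).
\end{equation}
Suppose that $\lambda=f_k(x)\ne0$. Since $\lambda\in S$, some linkage class has a cut. By weak reversibility, every cut has a down edge. By \eqref{margin} and the choice of $A$, its rate $k_ex^{b_e}$ exceeds the total rate of all up edges. Now \eqref{cut} with $c=k\circ x^B$ gives $|\lambda|^2=\lambda\cdot f_k(x)<0$. This contradiction proves the claim.

For $\beta>0$, let $\mathcal B\subset\RR^n$ be the closed ball of radius $\beta R$ around the origin, and put
\[
U(\lambda)=\{u\in\mathcal B\mid u\cdot(\tilde y(i)-\tilde y(j))\ge\beta\text{ for all }(i,j)\in\Pi(\lambda)\}.
\]
This set is convex and contains $\beta u_\lambda$. The map $U$ has closed graph, since $\Pi(\lambda)\subseteq\Pi(\lambda')$ for all $\lambda'$ near $\lambda$. So for every continuous $\chi\colon\mathcal B\to\RR^n_{>0}$, Kakutani's theorem gives a point
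\begin{equation}\label{fixed}
u\in U\big(f_k(\chi(u))\big).
\end{equation}
For $\beta=A$ and $\chi(u)=e^u$, the point $x=\chi(u)$ satisfies \eqref{margin}.
\end{proof}

\begin{proof}[Proof of statement 2]
Define $R$ and $U$ with $y$ in place of $\tilde y$, and fix $x^0\in\RR^n_{>0}$. By Birch's theorem \cite{HJ}, for every $u$ there is a unique positive $x=\chi(u)\in x^0+S$ such that $\xi=\ln x-\ln x^0$ lies in $u+S^\perp$. By the implicit function theorem, $\chi$ is continuous.

The vector $\xi$ has the same signs as $x-x^0\in S$. Let $Z$ be the closure of the set of all vectors that have the same signs as some $z\in S$. Every nonzero vector in $Z$ has positive scalar product with some $z\in S$. So the closed cone $Z$ meets $S^\perp$ only in zero. Since $\xi$ and $u$ have the same projection to $S$, compactness gives $|\xi|\le c\,|u|$, with $c$ depending only on $S$.

Put $\varepsilon=1/(4cR)$, and let $u$ satisfy \eqref{fixed}. For $(i,j)\in\Pi(f_k(x))$, we have $y(i)-y(j)\in S$ and hence
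\[
(\tilde y(i)-\tilde y(j))\cdot\xi\ge(y(i)-y(j))\cdot u-2\varepsilon|\xi|\ge\beta-2\varepsilon c\beta R=\beta/2 .
\]
Since $\ln x=\ln x^0+\xi$, inequality \eqref{margin} holds if $\beta$ is chosen large enough.
\end{proof}

For $\tilde\delta=1$, the solvability question of \cite{JMP} has an exact answer. Let $z\in\RR^V$ span the line of vectors that sum to zero on every linkage class and satisfy $\sum_iz_i\tilde y(i)=0$. Let $\Delta_i$ be the Newton polytope of the tree constant $K_i$, viewed as a polynomial in the phantom labels $\sigma$. Form the Minkowski sums $\Delta^\pm=\sum_{\pm z_i>0}|z_i|\Delta_i$. For a one-dimensional analogue of the next result, see \cite{DM2}.

\begin{pro}\label{pro:one}
Let a GCRN be weakly reversible and $V^*$-directed with $\delta'=0$ and $\tilde\delta=1$. Then $X_k\neq\emptyset$ for all $k$ if and only if neither of $\Delta^+$ and $\Delta^-$ contains the other.
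\end{pro}

\begin{proof}
By Theorem~\ref{thm:jmp}, $X_k\ne\emptyset$ if and only if $g=z\cdot\ln K$ vanishes for some $\sigma$. As a function of $\ln\sigma$, $g$ is the difference of the support functions of $\Delta^+$ and $\Delta^-$, up to a bounded error. If neither polytope contains the other, then $g$ is unbounded in both directions and has a zero.

Otherwise, $g$ is bounded on one side. Choose $i$ with $z_i\ne0$, and multiply the labels of all edges leaving $i$ by $c>0$. This fixes $K_i$ and multiplies the other tree constants of its linkage class by $c$. So it shifts the range of $g$ by $-z_i\ln c$. For suitable $c$, the range misses zero.
\end{proof}

\subsection{A regular network without bijective parametrization}

In view of Theorem~\ref{thm:order}, one might expect that \eqref{param} can always be replaced by a bijective parametrization. This is false.

\begin{thm}\label{thm:exotic}
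There is a regular GCRN with $n-s=5$ for which no $X_k$ is homeomorphic to $\RR^5$.
\end{thm}

We use three facts from topology.
\begin{itemize}
\item[(a)] There is a compact contractible smooth $5$-manifold $Q$ whose boundary is not simply connected \cite{Kervaire}. Thus $\Int Q$ is not simply connected at infinity, and hence not proper homotopy equivalent to $\RR^5$. The double of $Q$ is a homotopy sphere, and so is diffeomorphic to the $5$-sphere \cite[\S9]{Milnor}.
\item[(b)] A proper surjection between Euclidean neighborhood retracts whose fibers are convex polytopes is a proper homotopy equivalence \cite{Lacher}.
\item[(c)] Consider a compact smooth cobordism of dimension at least six between manifolds with boundary. If the cobordism and both ends are contractible, then a product structure on its side extends to the whole cobordism. This is a case of the relative $h$-cobordism theorem \cite{Smale,Milnor}.
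\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
We construct a linear combination of logarithms of affine functions on a polytope whose level sets resemble $\Int Q$. We then realize these level sets as equilibrium sets.

{\em Step 1: the polytope.} By (a), we may triangulate the boundary of a $6$-simplex around the origin so that $Q$ is a subcomplex with complement homeomorphic to $\Int Q$. Refine the resulting fan by a central hyperplane arrangement, and subdivide barycentrically. This gives the normal fan of a simple polytope $P=\{p\in\RR^6\mid l_e(p)\ge0,\ e=1,\dots,r\}$, where the affine functions $l_e$ define the facets. In the dual triangulated sphere, $Q$ is a full subcomplex. Put $z_e=1$ if the vertex $e$ lies in $Q$, and $z_e=-1$ otherwise. The set
\[
\mathcal F=\{t\in\RR^r_{\ge0}\mid\text{the facets with }t_e>0\text{ have a common point}\}
\]
is the cone over the sphere $\mathcal F\cap\{\sum_et_e=1\}$. In this sphere, $\{z\cdot t\ge0\}$ is a regular neighborhood of $Q$, that is, $Q$ with a collar attached. By radial projection, $\mathcal F\cap\{z\cdot t=c\}$ is therefore homeomorphic to $\Int Q$ for every $c\ne0$.

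{\em Step 2: a function without critical points.} Since $P$ is simple, there is $\varepsilon>0$ such that all polytopes $\{l_e\ge a_e\text{ for all }e\}$ with $a\in[0,\varepsilon]^r$ have the same normal fan. Let $\psi$ be smooth on $(0,\infty)$, with $\psi(l)=-\ln l$ near $0$, $\psi'<0$ on $(0,\varepsilon)$, and $\psi=0$ on $[\varepsilon,\infty)$. Then $t_e(p)=\psi(l_e(p))$ defines a proper surjection $t\colon\Int P\to\mathcal F$. Its fibers are faces of the polytopes just mentioned.

Put $g_1=-z\cdot t$ and $h=\sum_et_e$. The differentials $dl_e$ with $t_e>0$ are independent, so $g_1$ has no critical points outside $\{t=0\}$. By (b), its nonzero level sets are proper homotopy equivalent to $\Int Q$.

Consider $Y=\{|g_1|\le1,\ h\le2\}$ and $Y_\pm=Y\cap\{g_1=\pm1\}$. On $Y\cap\{h=2\}$, both signs $z_e$ occur among the indices with $t_e>0$, so $dg_1$ and $dh$ are independent. Hence $Y$ is a compact cobordism between $Y_-$ and $Y_+$, and $g_1$ trivializes its side. The set $t(Y)$ is star-shaped. Each set $t(Y_\pm)$ deformation retracts, by scaling the coordinates of one sign to zero, onto the same subcomplex as the contractible set $\mathcal F\cap\{z\cdot t=\mp1\}$. By (b), $Y$ and $Y_\pm$ are contractible. By (c), we can change $g_1$ on a compact subset of $\Int P$ to a smooth function $g_2$ without critical points. High level sets are unchanged, so they are not homeomorphic to $\RR^5$.

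{\em Step 3: approximation.} The function $g_2-\sum_ez_e\ln l_e$ extends smoothly to $P$. There is a smooth vector field $\eta$ on $P$, tangent to all facets, with $\eta g_2\ge1$. Indeed, near an interior point, take a multiple of the gradient. Near a boundary point, the $l_e$ vanishing there are part of an affine coordinate system. For one of them, take $\eta=2z_el_e\,\partial/\partial l_e$, so that $\eta g_2=2+O(l_e)$. Then use a partition of unity.

The linear span of the functions $\ln l$, with $l$ affine and positive on $P$, is $C^1$-dense among smooth functions on $P$. Indeed, its closure contains the constants and the derivatives of $\ln(1+\theta\,a\cdot p)$ with respect to $\theta$ at $0$. So it contains all powers of linear forms, and hence all polynomials. We can therefore add affine functions $l_{r+1},\dots,l_{r'}$, positive on $P$, and weights $z_e$ such that
\[
g=\sum_{e=1}^{r'}z_e\ln l_e\quad\text{satisfies}\quad\eta g\ge\tfrac12 .
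\]
The flow of $\eta$ on $\Int P$ is complete. Every orbit crosses every level set of $g$ and of $g_2$ exactly once, transversally. So all these level sets are diffeomorphic.

{\em Step 4: the network.} Put $l_0=1$, $z_0=-\sum_{e\ge1}z_e$, $E=\{0,\dots,r'\}$, and $n=r'-1$. Choose $N,B\in\RR^{n\times E}$ with
\[
\ker N=\Span\{(l_e(p))_{e\in E}\mid p\in\RR^6\},\qquad \im B^T=\{\xi\in\RR^E\mid\xi_0=0,\ z\cdot\xi=0\}.
\]
Then $B^T$ is injective and $s=r'-6=n-5$. These matrices come from a GCRN with one linkage class per edge. We have $x\in X_k$ if and only if $k\circ x^B=c\,(l_e(p))_e$ for some $c>0$ and $p\in\Int P$. Given $(c,p)$, such an $x$ exists, and is unique, exactly when $c=k_0$ and $g(p)=z\cdot\ln k$. So $X_k$ is diffeomorphic to a level set of $g$.

Finally, the flow of $\eta$ moves the level for $k$ to the level for $k'$ in time at most $2|z|\,|\ln k-\ln k'|$. All functions $\eta\ln l_e$ are bounded, because $\eta$ is tangent to the facets. Hence \eqref{lip} holds, and the network is regular by Theorem~\ref{thm:regular}.
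\end{proof}

\section{Applications}\label{sec:applications}

Network translation \cite{J2014,JMP} adds a vector to both sides of each reaction and keeps the original source as kinetic complex. Up to phantom edges, it preserves $N$ and $B$, and hence the equilibria and regularity. To apply Theorems~\ref{thm:order} and~\ref{thm:exist} to a classical mass-action system, it therefore suffices to find one suitable translation.

\begin{exa}
We extend the histidine kinase network of \cite{JMP},
\[
X\xrightarrow{k_1}X_p,\qquad X_p+Y\underset{k_3}{\overset{k_2}{\rightleftarrows}}X+Y_p,\qquad Y_p\xrightarrow{k_4}Y,
\]
by the reactions
\[
2X\xrightarrow{k_5}X+X_p,\qquad X_p\xrightarrow{k_6}X,\qquad 2Y_p\xrightarrow{k_7}Y+Y_p .
\]
There is a weakly reversible translation with $\delta'=0$ and three classes:
\[
\begin{array}{l|lll}
\text{stoichiometric complex} & X+Y & X_p+Y & X+Y_p\\ \hline
\text{kinetic complexes} & X,\ 2X\quad & X_p+Y,\ X_p\quad & X+Y_p,\ Y_p,\ 2Y_p
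\end{array}
\]
It has $\tilde\delta=2$ and $\tilde\delta'=1$. For $u_X=u_Y=0$, the classes take the values $\{0\}$, $\{u_{X_p}\}$, and $\{u_{Y_p},2u_{Y_p}\}$, which can be put in any order. By Theorem~\ref{thm:order}, the network has a bijective analytic parametrization with two parameters.

Without the last reaction, we have $\tilde\delta=1$ and $\tilde\delta'=0$. Then \eqref{closed} leaves $x,y>0$ free and gives
\[
x_p=\frac{(k_1x+k_5x^2)(k_3x+k_4)}{k_6(k_3x+k_4)+k_2k_4y},\qquad
y_p=\frac{(k_1x+k_5x^2)\,k_2y}{k_6(k_3x+k_4)+k_2k_4y}.
\]
\end{exa}

\begin{exa}
The EnvZ-OmpR and shuttled WNT pathways have bijective subtraction-free parametrizations \cite[Section~4]{JMP}, so they are regular. By Corollary~\ref{cor:perturb}, they keep a bijective analytic parametrization when the kinetic orders of all reactions are perturbed independently. The admissible size of the perturbation does not depend on the rate constants.

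The translated EnvZ-OmpR network is not order-compatible. Its kinetic complexes $XD+Y_p$ and $XT+Y_p$ share a class, and no functional places both strictly between $XD$ and $XT$. Thus Theorem~\ref{thm:regular} reaches further than Theorem~\ref{thm:order}, even for $\delta'=0$.
\end{exa}

\begin{exa}\label{exa:negative}
The network $0\to X$, $X\to2X$, $X\to0$ has $f_k(x)=k_1+(k_2-k_3)x$, and none of its equilibria is singular. However, the layering with $E_1=\{X\to2X,\ X\to0\}$ and $E_2=\{0\to X\}$ is induced, and $v=(1,1,1)$ is a singular layered flux for it. Indeed, $X_k=\emptyset$ for $k_2\ge k_3$. So layerings with $r>1$ are needed in Theorem~\ref{thm:regular}.

The network $0\rightleftarrows X$, $2X\rightleftarrows3X$ is order-compatible with $\delta'=1$. For suitable rate constants, $f_k(x)=(1-x)^3$, so there is no positive parametrization. Thus $\delta'=0$ is needed in Theorem~\ref{thm:order}.
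\end{exa}

\section{Outlook}\label{sec:outlook}

Regularity is the exact condition for a positive parametrization to exist robustly in the kinetic orders. For effective deficiency zero, order-compatibility is the optimal replacement for kinetic deficiency zero, and for all deficiencies it guarantees equilibria. Three questions remain open.
\begin{enumerate}
\item For one fixed matrix $B$, with no robustness or Lipschitz requirement, we have no exact criterion for a positive parametrization. Weak regularity is sufficient, and the absence of singular equilibria is necessary.
\item For the mere existence of equilibria for all rate constants, Proposition~\ref{pro:one} is exact when $\delta'=0$ and $\tilde\delta=1$. For $\tilde\delta\ge2$, our conditions are only sufficient.
\item The network in Theorem~\ref{thm:exotic} is not weakly reversible. We do not know whether every regular, weakly reversible network with $\delta'=0$ has a bijective parametrization.
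\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{AABG} M. Akian, X. Allamigeon, M. Boyet, S. Gaubert. A convex programming approach to solve posynomial systems. arXiv:2005.07124.

\bibitem{Anderson} D. F. Anderson. A proof of the global attractor conjecture in the single linkage class case. {\em SIAM J. Appl. Math.} 71 (2011).

\bibitem{AKW} F. Ardila, C. Klivans, L. Williams. The positive Bergman complex of an oriented matroid. {\em European J. Combin.} 27 (2006).

\bibitem{BF} M. Banaji, E. Feliu. Positive equilibria in mass action networks: geometry and bounds. arXiv:2409.06877.

\bibitem{Bihan} F. Bihan. Topological degree of sparse polynomial maps. arXiv:2610.29808.

\bibitem{BDG} F. Bihan, A. Dickenstein, M. Giaroli. Sign conditions for the existence of at least one positive solution of a sparse polynomial system. arXiv:1908.05503.

\bibitem{Boros} B. Boros. Existence of positive steady states for weakly reversible mass-action systems. {\em SIAM J. Math. Anal.} 51 (2019).

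\bibitem{Craciun} G. Craciun. Polynomial dynamical systems, reaction networks, and toric differential inclusions. {\em SIAM J. Appl. Algebra Geom.} 3 (2019).

\bibitem{DM1} A. Deshpande, S. M\"uller. Existence of a unique, nondegenerate solution to parametrized systems of generalized polynomial equations. arXiv:2409.11288.

\bibitem{DM2} A. Deshpande, S. M\"uller. Decomposable and essentially univariate mass-action systems: extensions of the deficiency one theorem. arXiv:2502.21167.

\bibitem{HLJK} B. S. Hernandez, P. V. N. Lubenia, M. D. Johnston, J. K. Kim. A framework for deriving analytic steady states of biochemical reaction networks. {\em PLoS Comput. Biol.} 19 (2023).

\bibitem{HJ} F. Horn, R. Jackson. General mass action kinetics. {\em Arch. Ration. Mech. Anal.} 47 (1972).

\bibitem{J2014} M. D. Johnston. Translated chemical reaction networks. {\em Bull. Math. Biol.} 76 (2014).

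\bibitem{JMP} M. D. Johnston, S. M\"uller, C. Pantea. A deficiency-based approach to parametrizing positive equilibria of biochemical reaction systems. {\em Bull. Math. Biol.} 81 (2019).

\bibitem{Kakutani} S. Kakutani. A generalization of Brouwer's fixed point theorem. {\em Duke Math. J.} 8 (1941).

\bibitem{Kervaire} M. Kervaire. Smooth homology spheres and their fundamental groups. {\em Trans. Amer. Math. Soc.} 144 (1969).

\bibitem{Kou} A. G. Kouchnirenko. Poly\`edres de Newton et nombres de Milnor. {\em Invent. Math.} 32 (1976).

\bibitem{Lacher} R. C. Lacher. Cell-like mappings, I. {\em Pacific J. Math.} 30 (1969).

\bibitem{Milnor} J. Milnor. {\em Lectures on the $h$-Cobordism Theorem.} Princeton University Press, 1965.

\bibitem{MHR} S. M\"uller, J. Hofbauer, G. Regensburger. On the bijectivity of families of exponential/generalized polynomial maps. {\em SIAM J. Appl. Algebra Geom.} 3 (2019).

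\bibitem{MR2012} S. M\"uller, G. Regensburger. Generalized mass action systems: complex balancing equilibria and sign vectors of the stoichiometric and kinetic-order subspaces. {\em SIAM J. Appl. Math.} 72 (2012).

\bibitem{MR2014} S. M\"uller, G. Regensburger. Generalized mass-action systems and positive solutions of polynomial equations with real and symbolic exponents. In {\em Computer Algebra in Scientific Computing}, Springer, 2014.

\bibitem{MR2023} S. M\"uller, G. Regensburger. Parametrized systems of generalized polynomial inequalities via linear algebra and convex geometry. arXiv:2306.13916.

\bibitem{OAI} OpenAI. Uniform permanence in weakly reversible mass-action systems. Preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Rabier} P. J. Rabier. Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds. {\em Ann. of Math.} 146 (1997).

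\bibitem{Smale} S. Smale. On the structure of manifolds. {\em Amer. J. Math.} 84 (1962).

\bibitem{TG} M. Thomson, J. Gunawardena. The rational parameterisation theorem for multisite post-translational modification systems. {\em J. Theoret. Biol.} 261 (2009).

\bibitem{VRH} E. J. V. Villejo, A. A. de los Reyes V, B. S. Hernandez. CRITERIA: a network decomposition and elementary flux mode translation-based tool for computing equilibria of biochemical systems. arXiv:2604.20683.

\end{thebibliography}

\end{document}
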